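# The query complexity of counting edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how many degree and neighbor queries are needed to estimate the number $m$ of edges of an $n$-vertex graph within a factor $1\pm\varepsilon$. The answer is
$$\Theta\!\left(\min\Big\{n,\ \frac{n}{\varepsilon\sqrt m}+\min\Big(\frac{n}{\varepsilon^2\sqrt m},\ \frac{n^{1/3}}{\varepsilon^{4/3}}\Big)\Big\}\right).$$
We also determine the complexity when pair queries are allowed. In both models, the upper and lower bounds improve on the known ones by polynomial factors.

For hash-ordered neighbor access, we improve the $\tilde O(n/(\varepsilon\sqrt m)+\varepsilon^{-2})$ bound of Tětek and Thorup. We remove all its logarithmic factors and show that the term $\varepsilon^{-2}$ is not inherent: on dense graphs, $\tilde O(\varepsilon^{-4/3})$ queries suffice.

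## 1. Introduction

Let $G$ be a simple graph on the known vertex set $V=[n]$, with an unknown number $m\ge1$ of edges. The task is to output a number in $(1\pm\varepsilon)m$ with probability at least $2/3$. We use the four models of Tětek and Thorup [TT].

* **Adj** (indexed neighbor access). A query returns a degree $d(v)$, or the $i$-th neighbor of $v$ in an arbitrary fixed order.
* **Pair.** As Adj, and a query may also ask whether $uv$ is an edge.
* **Hash.** As Adj, but all lists are sorted by independent uniform values $h(v)\in[0,1]$. Evaluating $h$ costs one query.
* **Full.** A query returns a whole neighborhood $N(v)$. This model simulates the other three.

Throughout, put $x=n/\sqrt m$.

### Previous results

Following Feige [F] and Goldreich and Ron [GR], the best known bounds were these.

* In Adj, $O(x/\varepsilon^2)$ by Eden, Ron and Seshadhri [ERS] (see [ES] for a version without logarithms), and $\tilde O(\sqrt n/\varepsilon)$ when $m=\Omega(n)$ [TT].
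* In Pair, also $\tilde O(x/\varepsilon+\varepsilon^{-4})$ [TT].
* In Hash, $\tilde O(x/\varepsilon+\varepsilon^{-2})$ [TT].
* In Full, $O(x/\varepsilon)$, which follows from an estimator of Klusowski and Wu [KW]. Their lower bounds concern nonadaptive random sampling.
* Against adaptive algorithms, $\Omega(\min\{n,x/\sqrt\varepsilon\})$ [GR], and $\Omega(x/\varepsilon)$ when $\varepsilon\ge4/x$ [TT].

Other recent improvements use additional oracles, such as random edges [BT, BCS, FS] or independent-set queries [AHL]. In particular, Beretta and Tětek [BT] obtain $O(n^{1/3}/\varepsilon^{4/3})$ when uniformly random edges are available at unit cost. We use no such oracle.

### New results

Define the following functions of $(n,m,\varepsilon)$:
$$
\begin{aligned}
\Phi_{\rm Adj}&=\min\{n,\ x/\varepsilon+\min(x/\varepsilon^2,\ n^{1/3}/\varepsilon^{4/3})\},\\
\Phi_{\rm Pair}&=\min\{n,\ x/\varepsilon+\min(x^{2/3}/\varepsilon^2,\ n^{1/3}/\varepsilon^{4/3})\},\\
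\Phi_{\rm Hash}&=\min\{n,\ x/\varepsilon+\min(1/\varepsilon^2,\ (x\ln\tfrac1\varepsilon)^{2/3}/\varepsilon^{4/3})\},\\
\Phi_{\rm Full}&=\min\{n,\ x/\varepsilon\}.
\end{aligned}
$$

**Theorem 1.** In each model there is an algorithm that, given only $n$ and $\varepsilon\in(0,1/3]$, outputs a number in $(1\pm\varepsilon)m$ with probability at least $2/3$. It makes $O(\Phi)$ queries in expectation, where $\Phi$ is the function for that model.

**Theorem 2.** There are absolute constants $c,\varepsilon_0>0$ such that the following holds for $n\ge1/c$, $1\le m\le n^2$ and $0<\varepsilon\le\varepsilon_0$. Suppose an algorithm in Adj, Pair or Full solves the task on every $n$-vertex graph with between $cm$ and $m/c$ edges. Then it makes at least $c\Phi$ queries in expectation on one of these graphs. In Hash, the lower bound $c\Phi_{\rm Full}$ holds.

The Full case of Theorem 1 is essentially due to [KW] and is included for completeness. The other three upper bounds are new, as is Theorem 2 beyond the lower bounds listed above. The table gives examples, ignoring logarithms in the earlier bounds.

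| Model and parameters | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| Adj, $m=n^{5/4}$, $\varepsilon=n^{-1/8}$ | $n^{1/2}$ | $n^{5/8}$ | $\Theta(n^{1/2})$ |
| Adj or Pair, $m=n^{3/2}$, $\varepsilon=n^{-1/4}$ | $n^{1/2}$ | $n^{3/4}$ | $\Theta(n^{2/3})$ |
| Hash, $m=\Theta(n^2)$, $\varepsilon=n^{-1/2}$ | $n^{1/4}$ | $n$ | $\Omega(n^{1/2})$ and $\tilde O(n^{2/3})$ |

In particular, the $O(x/\varepsilon^2)$ algorithm of [ERS] is optimal in Adj when $\varepsilon\ge n/m^{3/4}$. In contrast, $O(x/\varepsilon)$ queries suffice when $\varepsilon\ge m^{3/2}/n^2$. In Hash our bounds match for $\varepsilon\ge1/x$; for smaller $\varepsilon$ we do not determine the optimum.

Tětek and Thorup also sample $s$ uniform edges with $\tilde O(x\sqrt s+s)$ queries in Hash. We show that this is impossible in Adj and Pair.

**Corollary 3.** Let $s$ exceed a suitable absolute constant. In Adj and Pair, producing $s$ edges whose joint law is within total variation distance $1/10$ of independent uniform edges requires $\Omega(\Phi(n,m,s^{-1/2}))$ expected queries on graphs with $\Theta(n)$ vertices and $\Theta(m)$ edges.

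For $m=n^{3/2}$ and $s=\sqrt n$, this is $\Omega(n^{2/3})$, against $\tilde O(\sqrt n)$ in Hash.

### Methods and credit

Klusowski and Wu cancel first-order sampling error by giving negative weight to edges with both ends sampled. The same cancellation underlies doubly robust estimation in statistics. Such edges are expensive to find with local queries, so we apply the cancellation to weighted paths of length two. The degree orientation of [ERS] keeps the remaining error small.

We then estimate the correction term in one of three ways: by collisions (compare [MPX, BT]), by pair queries among high-degree vertices (compare [TT, BCS]), or by scanning hash-ordered lists as in [TT]. To go below $\varepsilon^{-2}$ in Hash, we also use positions in the sorted lists.

The main lower bound hides a random regular graph of unknown order. Its analysis uses switchings [M] and the reshuffling of two neighborhoods (see, for example, [C]).

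## 2. Preliminaries

Write $a\prec u$ if $(d(a),a)<(d(u),u)$ lexicographically. Let $d^+(a)$ count the neighbors $u\succ a$. Each of these has degree at least $d^+(a)$, so $d^+(a)\le\sqrt{2m}$.

Choose a uniform vertex $a$ and a uniform neighbor $u$. Set $Y=n\,d(a)\mathbf 1[a\prec u]$, with $Y=0$ if $a$ is isolated. This is the estimator of [ERS], and
$$\mathbb EY=m,\qquad \mathbb EY^2=n\sum_a d(a)d^+(a)\le n(2m)^{3/2}.\tag{1}$$

**Lemma 4.** To prove Theorem 1, it suffices to give an algorithm that receives $M$ with $m\le M\le n^2$, makes $O(\Phi(n,M,\varepsilon))$ expected queries, and has additive error $O(\varepsilon M)$ with probability at least $0.9$.

*Proof.* We use a geometric search, as in [ES]. For $g=n^2,n^2/4,n^2/16,\dots$, average $\lceil Cn/\sqrt g\rceil$ fresh copies of $Y$, where $C$ is a large constant. Stop when the average is at least $g$, or when $g\le1$. Put $M=\min(8g,n^2)$.

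By Markov's inequality, the probability of stopping at some $g>100m$ is less than $0.02$. By (1) and Chebyshev's inequality, each round with $g\le m/2$ stops with probability at least $0.99$. Hence $m\le M\le800m$ with probability at least $0.97$. Each round doubles $\sqrt{m/g}$, so the final $g$ satisfies $\mathbb E\sqrt{m/g}=O(1)$. The search therefore costs $O(x)$ in expectation.

Run the given algorithm with $M$ and with $\varepsilon$ divided by a large constant. Stop it if it exceeds 100 times its stated query bound. The overall success probability exceeds $2/3$. The expected cost is as required, because $M\ge g$ and
$$\Phi(n,M,\varepsilon)\le\max(1,\sqrt{m/M})\,\Phi(n,m,\varepsilon).\qquad\blacksquare$$

**Conventions through Section 4.** We are given $M$, and $x$ now denotes $n/\sqrt M\ge1$. If a sample size called for below exceeds $n$, we query all degrees instead. This accounts for the minimum with $n$.

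Call a random error *small* if its expected absolute value is $O(\varepsilon M)$. A second moment of $O(\varepsilon^2M^2)$ suffices. Our algorithms may abort with probability at most $0.03$, and we count errors as zero on that event. By Markov's inequality, it is enough to write the total error as a sum of $O(1)$ small errors.

Take two independent samples, each consisting of $s$ independent uniform vertices, and put $\theta=n/s$. Let $\alpha_v$ and $\beta_v$ be $\theta$ times the multiplicity of $v$ in the first and second sample, respectively. Then $\mathbb E\alpha_v=1$, and for every fixed vector $(c_v)$,
$$\operatorname{Var}\Big(\sum_v c_v\alpha_v\Big)\le s\theta^2\cdot\frac1n\sum_vc_v^2=\theta\sum_v c_v^2.\tag{2}$$
The same holds for $\beta$.

**Lemma 5.** For every fixed real matrix $B$,
$$\mathbb E\Big(\sum_{a,b}B_{ab}(\alpha_a+\beta_b-\alpha_a\beta_b)-\sum_{a,b}B_{ab}\Big)^2\le\theta^2\sum_{a,b}B_{ab}^2.$$

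*Proof.* The difference equals $-\sum_a(\alpha_a-1)c_a$, where $c_a=\sum_bB_{ab}(\beta_b-1)$. Apply (2) to $\alpha$ conditionally on $\beta$. Then apply (2) to $\beta$ to bound each $\mathbb Ec_a^2$. ∎

In Full, let $B$ be the adjacency matrix and take $s=\lceil x/\varepsilon\rceil$. The first sum in Lemma 5 is computable from $2s$ neighborhoods. It estimates $2m$ with mean squared error at most $2\theta^2m\le2\varepsilon^2M^2$. This proves the Full case of Theorem 1.

## 3. An estimator based on paths of length two

### 3.1 The common part

Let $s$ be an integer with $x/\varepsilon\le s\le n$, to be chosen later. Then $1\le\theta\le\varepsilon\sqrt M$. Put
$$\tau=\varepsilon^2M/\theta\ge\theta,\qquad H=\{v:d(v)>\tau\},$$
and let $m_H$ be the number of edges inside $H$.

The variable $Y\mathbf 1[d(a)\le\tau]$ has mean $m-m_H$ and second moment at most $n\tau m$. The average of $s$ copies has variance at most $\theta\tau m\le\varepsilon^2M^2$. It remains to estimate $m_H$.

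Write $a\to u$ if $au$ is an edge inside $H$ and $a\prec u$. Define
$$B_{ab}=\sum_{u:\ a\to u,\ b\in N(u)}\frac1{d(u)}.$$
Each edge $a\to u$ contributes total weight one, so $\sum B_{ab}=m_H$. The key fact is that $B_{ab}\le1$: the sum has at most $d(a)$ terms, each at most $1/d(a)$. Thus $\sum B_{ab}^2\le m$.

For $u\in H$, put
$$d^-(u)=|\{a:a\to u\}|,\qquad \varphi(u)=\sum_{a:\,a\to u}\alpha_a,\qquad \psi(u)=\frac1{d(u)}\sum_{b\in N(u)}\beta_b.$$
With sums over $u\in H$, define
$$T_1=\sum_u\varphi(u),\qquad T_2=\sum_ud^-(u)\psi(u),\qquad T_3=\sum_u\varphi(u)\psi(u).$$
Lemma 5 gives
$$\mathbb E(T_1+T_2-T_3-m_H)^2\le\theta^2m\le\varepsilon^2M^2.$$
So it suffices to estimate $T_1+T_2-T_3$ with small error.

The functions $\varphi$ and $\psi$ are independent. By (2) and $d(u)\ge\theta$,
$$
\begin{gathered}
\mathbb E\varphi(u)=d^-(u),\qquad \operatorname{Var}\varphi(u)\le\theta d^-(u),\qquad \mathbb E\varphi(u)^2\le2d^-(u)d(u),\\
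\mathbb E\psi(u)=1,\qquad \mathbb E\psi(u)^2\le2.
\end{gathered}\tag{3}
$$
In particular, $\mathbb ET_3=m_H$.

Query the degrees of both samples and put $W=200M$. Abort if $\sum_a\alpha_ad(a)$ or $\sum_b\beta_bd(b)$ exceeds $W$. Both sums have mean $2m$, so this has probability at most $0.02$.

An *$\alpha$-draw* chooses $a$ with probability $\alpha_ad(a)/W$ and then a uniform neighbor $u$ of $a$. It returns each ordered adjacent pair $(a,u)$ with probability $\alpha_a/W$. With the remaining probability it returns nothing, and any estimator involving that draw is zero. Define *$\beta$-draws* in the same way. A draw, together with the degrees of its vertices, costs $O(1)$ queries.

Conditionally on the samples, for each $u\in H$:

* an $\alpha$-draw returns some $(a,u)$ with $a\to u$ with probability $\varphi(u)/W$;
* a $\beta$-draw ends at $u$ with probability $d(u)\psi(u)/W$.

To estimate $T_1$, make an $\alpha$-draw $(a,u)$ and return $W\mathbf 1[a\to u]$. To estimate $T_2$, make a $\beta$-draw $(b,u)$, choose a uniform neighbor $a$ of $u$, and return $W\mathbf 1[a\to u]$. Both estimators are conditionally unbiased and bounded by $W$. Averaging $\lceil\varepsilon^{-2}\rceil$ copies gives small errors.

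The cost so far is $O(s+\varepsilon^{-2})$. The treatment of $T_3$ depends on the model.

### 3.2 Adj: collisions

Make $s$ independent $\alpha$-draws $(a_i,u_i)$ and $s$ independent $\beta$-draws $(b_j,v_j)$. Set
$$Z_{ij}=\frac{W^2}{d(u_i)}\mathbf 1[a_i\to u_i,\ u_i=v_j],\qquad \widehat T_3=\frac1{s^2}\sum_{i,j}Z_{ij}.$$
Let $\mathbb E_*$ denote expectation given $\alpha,\beta$. The two draw probabilities above give $\mathbb E_*Z_{11}=T_3$ and
$$
\begin{aligned}
\mathbb E_*Z_{11}^2&=W^2\sum_u\varphi(u)\psi(u)/d(u),\\
\mathbb E_*Z_{11}Z_{12}&=W\sum_u\varphi(u)\psi(u)^2,\\
\mathbb E_*Z_{11}Z_{21}&=W\sum_u\varphi(u)^2\psi(u)/d(u).
\end{aligned}
$$
By (3), the right sides have expectations at most $W^2m/\tau$, $2Wm$ and $2Wm$. Variables $Z_{ij}$ that share no draw are conditionally independent. Hence the mean squared error of $\widehat T_3$ is at most
$$\frac{W^2m}{\tau s^2}+\frac{4Wm}{s}=O\Big(M^2\Big(\frac{n}{\varepsilon^2s^3}+\frac1s\Big)\Big).$$

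Take $s=\lceil x/\varepsilon+n^{1/3}\varepsilon^{-4/3}\rceil$. The condition $s\le n$ implies $n\ge\varepsilon^{-2}$, and therefore $s\ge\varepsilon^{-2}$. So the error is small and the total cost is $O(s)$.

Alternatively, by (1), averaging $\lceil x/\varepsilon^2\rceil$ copies of $Y$ gives small error. Using the cheaper algorithm proves the Adj case of Theorem 1.

### 3.3 Pair: testing adjacency

Take the first vertex $a$ of an $\alpha$-draw and the last vertex $u$ of an independent $\beta$-draw. With one pair query, compute
$$Z=\frac{W^2}{d(a)d(u)}\mathbf 1[a\to u].$$
Then $\mathbb E_*Z=\sum_{a\to u}\alpha_a\psi(u)=T_3$ and $0\le Z\le W^2/\tau^2$. The average of $s$ copies therefore has mean squared error at most
$$\frac{W^2m}{\tau^2s}=O\Big(M^2\frac{x^2}{\varepsilon^4s^3}\Big).$$
For $s=\lceil x/\varepsilon+x^{2/3}/\varepsilon^2\rceil$, the error is small and the total cost is $O(s)$. Together with Section 3.2, this proves the Pair case.

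### 3.4 Hash: $O(x/\varepsilon+\varepsilon^{-2})$ queries

Take $s=\lceil x/\varepsilon\rceil$, so that $\theta\ge\varepsilon\sqrt M/2$. Let
$$\psi'(u)=\theta\,\mathbf 1[h(u)\le1/\theta]\,\psi(u),$$
and define $T_2',T_3'$ with $\psi'$ in place of $\psi$. Given $\alpha,\beta$, the variable $T_2'-T_3'$ has mean $T_2-T_3$ and variance at most
$$\theta\sum_u(d^-(u)-\varphi(u))^2\psi(u)^2.$$
By (3), this has expectation at most $2\theta^2m$. So it suffices to estimate $T_2'-T_3'$.

Scan the list of each sampled vertex until the hash exceeds $1/\theta$, and query the degrees of the vertices found. The expected cost is $O(s+sm/(n\theta))=O(s+\varepsilon^{-2})$. The scans determine $\varphi(u)$ and $\psi(u)$ for every $u\in H$ with $h(u)\le1/\theta$; both vanish if $u$ was not found. Thus we know $\psi'$ and $T_3'$ exactly.

The sum $\sum_ud(u)\psi'(u)$ has mean at most $2m$. Abort if it exceeds $W$, which has probability at most $0.01$. Otherwise, choose $u$ with probability $d(u)\psi'(u)/W$, choose a uniform neighbor $a$, and return $W\mathbf 1[a\to u]$. Return zero if no $u$ is chosen. This estimator has conditional mean $T_2'$, and averaging $\lceil\varepsilon^{-2}\rceil$ copies gives small error.

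## 4. Going below $\varepsilon^{-2}$ with hash order

Let $L=\ln(1/\varepsilon)\ge1$. If $\varepsilon>1/(xL)$, then $\varepsilon^{-2}\le(xL)^{2/3}\varepsilon^{-4/3}$, and Section 3.4 already achieves $O(\Phi_{\rm Hash})$. So assume $\varepsilon\le1/(xL)$ and put
$$q=\lceil(xL)^{2/3}\varepsilon^{-4/3}\rceil.$$
Then
$$q\ge x/\varepsilon,\qquad q\ge(xL)^2,\qquad q^{3/2}\ge xL/\varepsilon^2.\tag{4}$$
We may assume $q\le n$, and we give an algorithm with $O(q)$ expected queries.

For this section, set
$$p=\frac{x^2}{\varepsilon^2qn},\qquad \tau=\sqrt{M/q},\qquad S=\{v:h(v)\le p\},\qquad H=\{v:d(v)>\tau\}.$$
Note that $p\le q/n\le1$ and $n/(qp)=\varepsilon^2M$.

The elements of $S$ form a prefix of every list. A single probe estimates the length of this prefix well enough.

**Lemma 6.** Fix a vertex $a$, and let $r=|N(a)\cap S|$ and $\mu=p\,d(a)$. With $O(1)$ expected queries, one can generate $\Delta_a$ such that
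$$\mathbb E[\Delta_a\mid h]=r-\mu,\qquad \mathbb E\Delta_a^2=O(\mu).$$

*Proof.* The variable $r$ is binomial with mean $\mu$. If $\mu\le1$, scan the prefix and return $r-\mu$.

Otherwise, let $\sigma=\sqrt\mu$ and draw a real number $\xi$ with density $g(y)=\sigma/(2(\sigma+|y|)^2)$. We can decide whether $r>\mu+\xi$ by inspecting the hash of neighbor number $\lfloor\mu+\xi\rfloor+1$. If that index is out of range, no query is needed. Return
$$\Delta_a=\frac{\mathbf 1[\xi<r-\mu]-\mathbf 1[\xi<0]}{g(\xi)}.$$
Integrating over $\xi$ gives the stated conditional mean, and
$$\mathbb E[\Delta_a^2\mid h]=\int_0^{|r-\mu|}\frac{2(\sigma+y)^2}{\sigma}\,dy\le\frac{(\sigma+|r-\mu|)^3}{\sigma}.$$
Since $\mathbb E(r-\mu)^4\le3\mu^2+\mu\le4\sigma^4$, the right side has expectation $O(\sigma^2)$. ∎

Write $d(U)=\sum_{v\in U}d(v)$. We estimate the three terms of
$$2m=\Big(2m-\frac{d(S)}p\Big)+\frac{d(S\cap H)}p+\frac{d(S\setminus H)}p.$$

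**First term.** Average $q$ copies of $-(n/p)\Delta_a$, each with a fresh uniform vertex $a$. Since $\sum_a|N(a)\cap S|=d(S)$, the mean given $h$ is exactly the first term. The expected conditional variance is at most
$$\frac{n}{qp^2}\sum_a\mathbb E\Delta_a^2=O\Big(\frac{nm}{qp}\Big)=O(\varepsilon^2M^2).$$

**Second term.** Choose $k=\lceil nL/\tau\rceil=\lceil xL\sqrt q\rceil$ independent uniform vertices, and scan their lists up to hash value $p$. Sum $d(v)/p$ over the distinct vertices $v\in S\cap H$ found.

Given $h$, each $v\in S\cap H$ is missed with probability at most $e^{-k\tau/n}\le\varepsilon$. So the expected absolute error is at most $2\varepsilon m$. A scanned prefix has expected length $2mp/n\le2/(\varepsilon^2q)$. By (4), the expected cost is $O(k+k/(\varepsilon^2q))=O(q)$.

**Third term.** This term has mean $d(V\setminus H)$ and variance at most $n\tau^2/p=\varepsilon^2M^2$. It therefore suffices to estimate its mean. Average $q$ copies of $n\,d(v)\mathbf 1[d(v)\le\tau]$ for uniform $v$. The variance is at most
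$$n^2\tau^2/q=x^2M^2/q^2\le\varepsilon^2M^2.$$

All errors are small. This completes the proof of Theorem 1. ∎

## 5. The lower bound $\Omega(\min\{n,x/\varepsilon\})$

From now on, $m$ is the parameter in Theorem 2 and $x=n/\sqrt m$. We use three reductions in this section and the next.

* Changing $m$ by a bounded factor, we may assume $m_0\le m\le\delta_0n^2$, for a large constant $m_0$ and a small constant $\delta_0$.
* Increasing $\varepsilon$ only makes the task easier.
* An algorithm stopped at 100 times its expected query bound still succeeds with probability at least $0.65$. So it suffices to bound the worst-case cost of such algorithms. Against a fixed input distribution, we may take them to be deterministic.

We first prove Theorem 2 for Full, which gives $\Omega(\Phi_{\rm Full})$ in all four models. We may assume $\varepsilon\ge1/\sqrt m$, since $x/\varepsilon=n$ at that value.

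Let $\gamma$ be a small constant and take $\varepsilon_0$ much smaller than $\gamma$. Put
$$N=\lfloor\gamma x/\varepsilon\rfloor\le n,\qquad k=\lfloor n/N\rfloor,\qquad \rho=1/x^2\le1/2.$$
Fix $N$ disjoint blocks of $k$ vertices. Join each pair of blocks completely with probability $\rho$, independently. Add no other edges.

The graph has $k^2X$ edges, where $X$ is binomial with mean $\lambda=\rho\binom N2=\Theta(\gamma^2/\varepsilon^2)$. With probability at least $0.99$ we have $\lambda/2\le X\le2\lambda$, and then $k^2X=\Theta(m)$. A correct algorithm thus succeeds on this distribution with probability greater than $0.6$.

Suppose the algorithm makes at most $N/2$ queries. A query reveals only the coins involving one block. Given the transcript, $X$ is therefore a constant plus a binomial variable with at least $\binom{\lceil N/2\rceil}2$ trials. This variable has variance $\Omega(\lambda)$, so each of its values has probability $O(\lambda^{-1/2})$.

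If $X\le2\lambda$, success requires $X$ to lie within $2\varepsilon\lambda$ of the output divided by $k^2$. Hence the success probability is at most
$$0.01+O\Big(\frac{\varepsilon\lambda+1}{\sqrt\lambda}\Big)=0.01+O(\gamma+\varepsilon/\gamma)<0.6.$$
This is a contradiction. ∎

## 6. Tight lower bounds for Adj and Pair

### 6.1 Edge probabilities in a conditioned regular graph

Let $A_1,A_2$ be disjoint sets of size $K$, and let $D\ge1$ be an integer. A *constraint* $\Gamma$ prescribes some pairs of $A_1\times A_2$ to be edges and some to be non-edges. All other pairs are *free*. Write $|\Gamma|$ for the number of prescribed pairs. Let $t(v)$ be the number of prescribed pairs at $v$, and $f(v)$ the number of prescribed edges at $v$.

Let $G$ be uniform among the simple $D$-regular bipartite graphs satisfying $\Gamma$, assuming one exists. Put $p_{uv}=\Pr(uv\in G)$. The next two lemmas also hold with the sides exchanged.

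**Lemma 7.** If $D+|\Gamma|\le K/4$ and $uv$ is free, then
$$p_{uv}\le\frac{2(D-f(u))(D-f(v))}{KD}.$$

*Proof.* Given a graph containing $uv$, choose a free edge $u'v'$ such that $uv'$ and $u'v$ are free non-edges. The number of choices is at least
$$KD-|\Gamma|-(D+t(u))D-(D+t(v))D\ge KD/2,$$
because $t(u)+t(v)\le|\Gamma|$. Replace $uv,u'v'$ by $uv',u'v$. The new graph is $D$-regular and satisfies $\Gamma$. Any graph arises in at most $(D-f(u))(D-f(v))$ ways, since $uv'$ and $u'v$ must be among its free edges. Double counting gives the bound. ∎

We need a much sharper estimate, valid even when $D$ is a constant fraction of $K$. Below, $\delta>0$ is a sufficiently small absolute constant.

**Lemma 8.** Suppose $D,|\Gamma|\le\delta K$. For $u\in A_1$, put
$$\sigma(u)=t(u)+\sum_{v:\ uv\text{ free}}f(v)/D\le2|\Gamma|.$$
Then every free pair $uv$ satisfies
$$p_{uv}=\frac{(D-f(u))(D-f(v))}{D\,(K-\sigma(u))}\Big(1+O\Big(\frac{t(v)+1}K\Big)\Big).$$

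*Proof.* Fix $w\in A_2$ with $t(w)=0$. Write $t=t(v)$, $f=f(v)$ and $\kappa=1-f/D$. We first prove
$$p_{uv}=\kappa\,p_{uw}\big(1+O((t+1)/K)\big).\tag{5}$$
This is trivial for $v=w$, so assume $v\ne w$.

Let $T\subseteq A_1$ consist of the $t$ vertices whose pair with $v$ is prescribed. Note that $u\notin T$. Define
$$r=|N(w)\cap T|,\qquad z=|(N(v)\cap N(w))\setminus T|,$$
$$a=|N(v)\setminus(N(w)\cup T)|=D-f-z,\qquad b=|N(w)\setminus(N(v)\cup T)|=D-r-z.$$
Let $I_v$ be the event $u\in N(v)\setminus N(w)$, and let $I_w$ be the event $u\in N(w)\setminus N(v)$.

Condition on the set $U=(N(v)\triangle N(w))\setminus T$ and on all pairs outside $U\times\{v,w\}$. This determines $a$ and $b$. Every division of $U$ into $a$ neighbors of $v$ and $b$ neighbors of $w$ gives an admissible graph, so these divisions are equally likely. If $u\in U$, the events $I_v$ and $I_w$ have conditional probabilities $a/(a+b)$ and $b/(a+b)$. Since $I_w$ implies $b>0$,
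$$\Pr(I_v,\ b>0)=\mathbb E[\mathbf 1_{I_w}\,a/b].$$
Substituting $a/b=\kappa+\kappa r/b-(f/D)z/b$ gives the exact identity
$$p_{uv}-\kappa p_{uw}=\frac fD\Pr(uv,uw\in G)+\Pr(I_v,\ b=0)+\kappa\,\mathbb E\Big[\mathbf 1_{I_w}\frac rb\Big]-\frac fD\,\mathbb E\Big[\mathbf 1_{I_w}\frac zb\Big].\tag{6}$$

We bound the four terms. Each conditioning below adds at most $2D$ prescribed edges, so Lemma 7 continues to apply if $\delta\le1/16$.

*First term.* Given $uw\in G$, Lemma 7 bounds the probability of $uv\in G$ by $2(D-f)/K$. So the first term is at most $2f\kappa p_{uw}/K$.

*Second term.* Condition on $N(v)$ and put $R=N(v)\cup T$. Then $|R|\le D+t\le K/4$ and $b=|N(w)\setminus R|$. Reveal the neighbors of $w$ in uniformly random order. By Lemma 7, whichever edges at $w$ are already prescribed, the next neighbor equals any given vertex with probability at most $2/K$. It therefore lies in $R$ with probability at most $2|R|/K\le1/2$. Hence
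$$\Pr(b=0\mid N(v))\le\frac{2(D+t)}K\,2^{1-D}\le\frac{2(t+1)}K.$$
So the second term is at most $2(t+1)p_{uv}/K$.

*Last two terms.* Condition on a value of $N(v)$ that excludes $u$, and on $uw\in G$. Then $u\notin R$. Fix $y\in R$. The edge $yw$ has conditional probability at most $2D/K$, and it can occur only if $D\ge2$.

Given also $yw\in G$, the same revealing process shows that $b$ stochastically dominates $1+\operatorname{Bin}(D-2,1/2)$. The reciprocal of the latter variable has mean at most $2/(D-1)\le4/D$. Thus
$$\mathbb E\big[\mathbf 1[yw\in G]/b\ \big|\ N(v),\ uw\in G\big]\le8/K.$$
Summing over $y\in T$, and separately over $y\in N(v)\setminus T$, gives
$$\mathbb E[\mathbf 1_{I_w}r/b]\le8t\,p_{uw}/K,\qquad \mathbb E[\mathbf 1_{I_w}z/b]\le8(D-f)p_{uw}/K.$$
Each of the last two terms of (6) therefore has absolute value at most $8t\kappa p_{uw}/K$.

Altogether,
$$|p_{uv}-\kappa p_{uw}|\le\frac{18(t+1)}K(p_{uv}+\kappa p_{uw}).$$
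Since $(t+1)/K\le2\delta$, this proves (5).

Now sum (5) over all $v$ for which $uv$ is free. The left sides add up to $D-f(u)$, and $\sum_v(t(v)+1)/K\le2$. Hence
$$D-f(u)=p_{uw}\,(K-\sigma(u)+O(1)).$$
Substituting this into (5) proves the lemma. ∎

### 6.2 Hiding the order of a regular graph

Fix disjoint sets $V_1,V_2\subseteq V$ of size $\lfloor n/2\rfloor$. Define a distribution $\mathcal G(K,D)$ as follows. Choose independent uniform $K$-subsets $A_i\subseteq V_i$, whose vertices we call *active*. Put a uniform simple $D$-regular bipartite graph between $A_1$ and $A_2$, and leave all other vertices isolated. Order each list independently and uniformly.

**Proposition 9.** Suppose $D,q\le\delta K$, $K\le\delta n$, $1/K\le\eta\le\delta$ and $K\le K'\le(1+\eta)K$. Consider a deterministic algorithm making at most $q/3$ queries. In Adj, the Kullback–Leibler divergence between its transcripts under $\mathcal G(K,D)$ and $\mathcal G(K',D)$ is
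$$O\Big(\frac{q\eta^2K}n+\frac{q^2\eta^2}K+\frac{q^2}{K^2}\Big).$$
In Pair, the same bound holds with the additional term $O(q\eta^2D/K)$.

*Proof.* Precede every neighbor or pair query by degree queries to the vertices it names. There are now at most $q$ queries. Call a vertex *seen* if it has appeared in a query or an answer. Each query adds at most one seen vertex. It also adds at most one pair to the constraint $\Gamma$ that records the edges and non-edges returned so far.

We first describe the input conditioned on a transcript. Let $\ell(u)\le f(u)$ be the number of distinct positions read in the list of $u$. For any graph consistent with the transcript, the list orders agree with the transcript with probability $\prod_u(D-\ell(u))!/D!$. This does not depend on the graph. Consequently:

* the active sets are uniform subject to the known status of the seen vertices;
* given these sets, the graph is uniform subject to $\Gamma$;
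* given the graph, the unread part of each list is uniformly ordered.

For a free pair of seen active vertices, let $p_{uv}$ and $p'_{uv}$ be its conditional edge probabilities under the two distributions. The quantity $\sigma$ in Lemma 8 does not depend on $K$. Applying that lemma from either side gives
$$p'_{uv}=p_{uv}\Big(1+O\Big(\eta+\frac{\min(t(u),t(v))}K\Big)\Big).\tag{7}$$
For small $\delta$, the factor lies in $[1/2,2]$.

We use the chain rule for divergence, together with
$$\mathrm{KL}(P\|P')\le\sum_\omega(P_\omega-P'_\omega)^2/P'_\omega.$$
The cases below also show, by induction, that the two transcript laws have the same support. Any query outside these three cases has an answer determined by the transcript, and the answer is the same under both distributions.

*Degree of an unseen vertex of $V_i$.* Suppose $j$ vertices of $V_i$ are seen, of which $k$ are active. The two probabilities of an active answer are
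$$\frac{K-k}{|V_i|-j}\qquad\text{and}\qquad\frac{K'-k}{|V_i|-j}.$$
They are $O(K/n)$, are at most $1/2$, and have ratio $1+O(\eta)$. This query contributes $O(\eta^2K/n)$.

*An unread position in the list of an active vertex $u$.* Each known neighbor not yet returned from this list has probability $1/(D-\ell(u))$ under both distributions. So it suffices to bound the divergence conditioned on the answer being a new neighbor of $u$.

Under this conditioning, a seen active vertex $v$ with $uv$ free has probability $P_v=p_{uv}/(D-f(u))$. By Lemma 7, $P_v\le2/K$, and likewise $P'_v\le2/K$. By (7), these vertices contribute
$$J:=\sum_v\frac{(P_v-P'_v)^2}{P'_v}=O\Big(\frac1K\sum_v\Big(\eta^2+\frac{t(v)^2}{K^2}\Big)\Big)=O\Big(\frac{q\eta^2}K+\frac{q^2}{K^3}\Big).$$

The remaining outcome is an unseen vertex. Its label is uniform among the unseen labels on its side under both distributions, so we may treat it as a single outcome. Its probability is at least $1-2q/K\ge1/2$. By Cauchy–Schwarz, it contributes at most $2(\sum_v|P_v-P'_v|)^2\le2J$.

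*A pair query on a free pair $uv$ of active vertices.* Both edge probabilities are at most $2D/K\le1/2$. By (7), this query contributes
$$O\Big(\frac DK\Big(\eta^2+\frac{t(u)t(v)}{K^2}\Big)\Big).$$
A pair is queried at most once while it is free, and the values of $t$ only increase. At the end, the values of $t$ on each side sum to at most $q$. So the products $t(u)t(v)$ sum to at most $q^2$ over any execution.

Adding the contributions of at most $q$ queries, and using $q,D\le K$, proves the proposition. ∎

### 6.3 Proof of Theorem 2 for Adj and Pair

Let $C$ be a large constant. At $\varepsilon=C/\sqrt n$, both $\Phi_{\rm Adj}$ and $\Phi_{\rm Pair}$ are already $\Omega(n)$. We may therefore assume $\varepsilon\ge C/\sqrt n$. Put
$$K_0=\begin{cases}\max\{\sqrt m,\ (n/\varepsilon)^{2/3}\}&\text{in Adj},\\ \max\{(nm)^{1/3},\ (n/\varepsilon)^{2/3}\}&\text{in Pair},\end{cases}\qquad Q=\frac n{\varepsilon^2K_0}.$$
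In both models, $\Phi=\min\{n,x/\varepsilon+Q\}$. If $Q\le x/\varepsilon$, Section 5 gives the result. So assume $Q>x/\varepsilon$, which is equivalent to $m>\varepsilon^2K_0^2$.

For $C$ large and $\delta_0$ small,
$$\max(\sqrt m,\varepsilon^{-2})\le K_0\le\delta n/2.$$
In particular, $m>K_0$. Also $K_0^{3/2}\ge n/\varepsilon$, so
$$Q\le\sqrt{K_0}/\varepsilon\le K_0.\tag{8}$$

Choose
$$K=\lceil K_0\rceil,\qquad K'=\lceil(1+3\varepsilon)K\rceil,\qquad D=\Big\lceil\frac{\delta m}{2K}\Big\rceil,\qquad \eta=4\varepsilon,\qquad q=c_1Q,$$
where $c_1$ is a small constant. For small $\varepsilon_0$, the inequalities above give all hypotheses of Proposition 9.

The two distributions produce graphs with exactly $KD$ and $K'D$ edges. Both numbers are $\Theta(m)$, and $(1+\varepsilon)KD<(1-\varepsilon)K'D$. A correct estimate therefore identifies the distribution.

It remains to bound the terms in Proposition 9.

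* The definition of $Q$ gives $q\eta^2K/n=O(c_1)$.
* By (8), both $q^2\eta^2/K$ and $q^2/K^2$ are $O(c_1^2)$.
* In Pair, $q\eta^2D/K=O(c_1nm/K_0^3)=O(c_1)$.

For small $c_1$, Pinsker's inequality bounds the total variation distance between the transcript laws by $0.1$. Under a uniform prior, an algorithm with at most $q/3$ queries then identifies the distribution with probability at most $0.55$. This is below $0.65$, so $\Omega(Q)=\Omega(\Phi)$ queries are necessary. ∎

## 7. Proof of Corollary 3

Let $G$ have between $cm$ and $m/c$ edges. Add a disjoint, explicitly known graph with $n$ vertices and $m'=\Theta(m)$ edges. A query to the union costs at most one query to $G$.

The fraction $\pi$ of the edges that lie in $G$ is bounded away from $0$ and $1$, and
$$|E(G)|=m'\pi/(1-\pi).$$
With probability at least $0.9$, a sample of $s$ independent uniform edges determines $\pi$ within $O(s^{-1/2})$. A sampler as in the corollary therefore estimates $|E(G)|$ with relative error $O(s^{-1/2})$ with probability at least $0.8$. Theorem 2 now gives the bound. ∎
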